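# The exact scope of Burke's theorem for batch queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin proved reversibility and Burke's theorem for discrete-time batch queues whose arrivals and services have matched Bernoulli–geometric or Bernoulli–exponential laws. We strengthen his theorem to a classification, with no moment, density or lattice assumptions. For i.i.d. arrivals, independence of just two consecutive departures forces the queue to be one of Martin's. For arbitrary ergodic arrivals, so does reversibility, and so does quasi-reversibility. If the service law has finite mean, every other nontrivial stable ergodic fixed point has infinite memory: it is not finitely dependent, not Markov of any order, not a finite matrix-product measure and, if finitely valued, not Gibbs. We also determine all stable GI/GI/1 queues with finite means and renewal output.

## 1. Introduction

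### 1.1 The model

Let $A=(A_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence of arrival batches in $[0,\infty)$. Let $S=(S_n)$ be an independent i.i.d. sequence of service batches with law $\nu$ on $[0,\infty)$. Write $Z[j,k)=Z_j+\dots+Z_{k-1}$ for any sequence $Z$. As in [M], set
$$X_n=\max_{j\le n}\big(A[j,n)-S[j,n)\big),\qquad Y_n=X_n+A_n,\qquad D_n=Y_n\wedge S_n .$$
These are the queue lengths before and after the arrival, and the departures. They satisfy $X_{n+1}=(Y_n-S_n)^+=Y_n-D_n$.

Except in Theorem 3, we always assume:

* **(S) Stability:** $A[-n,0)-S[-n,0)\to-\infty$ almost surely. This holds if $\mathbb EA_0<\mathbb ES_0$.
* **(N) Nontriviality:** $\mathbb P(A_0>S_0)>0$. Otherwise $X\equiv0$ and $D=A$.

We call $A$ a *fixed point* if $D\overset d=A$ as processes.

**Definition.** A pair of laws $(\mu,\nu)$ is a *Martin pair* if, up to a common increasing affine change of variable, $\nu$ is one of
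$$\nu\{0\}=1-q,\quad \nu\{k\}=q\beta(1-\beta)^{k-1}\ \ (k\ge1),\qquad 0<q<1,\ 0<\beta\le1,$$
$$\nu(ds)=(1-q)\delta_0(ds)+q\beta e^{-\beta s}\,ds\ \ (s\ge 0),\qquad 0<q\le1,\ \beta>0,$$
and $\mu(ds)$ is proportional to $e^{-\theta s}\nu(ds)$ for some $\theta>0$.

In the first case with $\beta<1$, this says that $\mu=\mathrm{Ber}(p)\mathrm{Geom}(\alpha)$ with $\alpha>\beta$ and
$$\frac{\alpha}{1-\alpha}\frac p{1-p}=\frac{\beta}{1-\beta}\frac q{1-q},\tag{1}$$
which is the hypothesis of [M, Theorem 4.1]. The case $\beta=1$ is the Bernoulli queue.

### 1.2 Previous results

Martin [M, Theorem 4.1 and §4.4] proved that for these pairs, with i.i.d. arrivals, $(X,Y)$ is reversible, $A$ is a fixed point, and $X_0$ is independent of past departures. He also found the laws of $X_0$ and $Y_0$. This extended results of Burke [Bu], Hsu and Burke [HB], and Bedekar and Azizoğlu [BA]; see also [DMO]. His converse [M, §4.5] shows that (1) is necessary for reversibility when both laws are already Bernoulli–geometric.

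Later work developed the same families. Martin and Prabhakar [MP] found their multi-class fixed points, and McKeown [McK] found the joint laws of the associated Busemann functions. For general service laws, Ganesh, O'Connell and Prabhakar [GOP] studied existence, uniqueness and large deviations of fixed points.

For positive-temperature polymers, Chaumont and Noack [CN] characterised product-form stationary models under regularity assumptions. Croydon and Sasada [CS] studied the zero-temperature limits, one of which is the batch queue. They point out that their method does not in general give a complete characterisation there, because its changes of variables degenerate.

### 1.3 New results

**Theorem 1.** *The following are equivalent.*

* **(a)** *$A$ is i.i.d., and the laws of $A_0$ and $S_0$ form a Martin pair.*
* **(b)** *$A$ is i.i.d., and the two variables $D_0,D_1$ are independent.*
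* **(c)** *The queue is reversible: $(X_n,Y_n)_{n\in\mathbb Z}\overset d=(X_{1-n},Y_{-n})_{n\in\mathbb Z}$.*
* **(d)** *The queue is quasi-reversible: $D\overset d=A$, and $X_0$ is independent of $(D_n)_{n<0}$.*

The implications from (a) are Martin's theorem. The three converses are new. Condition (b) does not assume $D_0\overset d=A_0$, and conditions (c) and (d) do not assume independent arrivals.

One might still hope for a Burke theorem for other service laws, with Markov or matrix-product arrivals. The next result excludes this.

**Theorem 2.** *Suppose $\mathbb ES_0<\infty$ and $A$ is a fixed point. Then either (a) holds, or all of the following hold.*

1. *For every $r\ge0$ and $\varepsilon>0$ there are events $B\in\sigma(A_n:n<-r)$ and $C\in\sigma(A_n:n\ge0)$ with $\mathbb P(C)>0$ and*
$$\mathbb P(B)<\varepsilon,\qquad \mathbb P(B\mid C)>1-\varepsilon .$$
*In particular, $A$ is neither finitely dependent nor $\psi$-mixing.*
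2. *$A$ is not a Markov chain of any finite order.*
3. *There are no vectors $u,v\in\mathbb R^d$ and $d\times d$ matrices $T(E)$ such that*
$$\mathbb P(A_1\in E_1,\dots,A_n\in E_n)=u^{\mathsf T}T(E_1)\cdots T(E_n)v$$
*for all $n$ and all Borel sets $E_i$. In particular, $A$ is not a hidden Markov process with finitely many hidden states.*
4. *If $A_0$ takes finitely many values, the conditional probabilities $\mathbb P(A_0=a\mid A_n,\,n\ne0)$ have no version that is continuous and strictly positive. Thus the law of $A$ is not a Gibbs measure for any absolutely summable interaction.*

For example, let $\nu$ be uniform on $\{0,1,2\}$, or Poisson, or gamma with shape different from $1$. Then every ergodic fixed point satisfying (S) and (N) has properties 1–4. We do not address existence of fixed points, for which see [GOP, McK].

These results also describe the directed first-passage percolation model of [M, §5]. Passage times on consecutive rows are related by
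$$h'(n)=\min_{k\le n}\{h(k)+S_{k+1}+\dots+S_n\}.$$
If $h$ has increments $A$, then $h'(n)=h(n)-X_{n+1}$ has increments $D$. So fixed points are the stationary measures of that model.

Our last result concerns the dual queue of [M, §2.1], which is the ordinary GI/GI/1 queue. Now $A_n$ is a service time, $S_n$ an interarrival time, and
$$I_n=A_{n+1}+(S_n-Y_n)^+$$
an interdeparture time. Deciding when the output is a renewal process is a classical problem [Da, BW]. It was solved for M/G/1 queues [DFM] and GI/M/1 queues [L]. I know of no earlier solution for GI/GI/1.

**Theorem 3.** *Let $A$ and $S$ be independent nonnegative i.i.d. sequences with $\mathbb EA_0<\mathbb ES_0<\infty$. Then $(I_n)$ is i.i.d. if and only if one of the following holds:*

* *$A_0$ is constant and $S_0\ge A_0$ almost surely;*
* *up to a common increasing affine map, $A_0$ and $S_0$ are both exponential or both geometric.*

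### 1.4 Classical tools

* **de Finetti.** An exchangeable sequence is a mixture of i.i.d. sequences. In particular, an ergodic exchangeable sequence is i.i.d.
* **Titchmarsh [T].** If $\sigma,\mu$ are nonzero finite signed measures on $[0,\infty)$, then $\inf\operatorname{supp}(\sigma*\mu)=\inf\operatorname{supp}\sigma+\inf\operatorname{supp}\mu$.
* **Crawford [Cr],** completing work of Ferguson. Let $U,V$ be independent and nonconstant, with $U\wedge V$ independent of $U-V$. Then, up to a common increasing affine map, $U$ and $V$ are both exponential or both geometric. We use this only for Theorem 3.

## 2. Preliminaries

Put $m=\inf\operatorname{supp}\nu$. Condition (N) says that $\mathbb P(A_0>m)>0$. By (S), the maximum defining $X_0$ is attained at some $j$, and then $X_j=0$. By stationarity,
$$0<\mathbb P(X_0=0)<1 .$$

**Lemma 4.** *If $D_0\overset d=A_0$, then $A_0\ge m$ almost surely.*

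*Proof.* We have $D_0\wedge m=Y_0\wedge m\ge A_0\wedge m$, and the two ends have the same law. So they are equal almost surely, and $X_0=0$ almost surely on $\{A_0<m\}$.

Suppose $\mathbb P(A_0<m)>0$. By ergodicity and (N), for some $k\ge1$ the event
$$A_{-k}>m,\qquad A_{-k+1}=\dots=A_{-1}=m,\qquad A_0<m$$
has positive probability. Given such arrivals, there is positive probability that $S[-k,0)-km<A_{-k}-m$. This makes $X_0>0$, a contradiction. ∎

Subtracting $m$ from every $A_n$ and $S_n$ leaves $X$ unchanged and subtracts $m$ from $Y$ and $D$. So whenever $D_0\overset d=A_0$, we may assume $m=0$, with $A$ still nonnegative.

**Lemma 5.** *If $m=0$, there is $c<\infty$ such that $\mathbb P(X_0>x)\ge e^{-cx}$ for all $x\ge1$.*

*Proof.* Let $a=\mathbb E(A_0\wedge1)>0$. By the ergodic theorem, $\mathbb P(A[-n,0)>2an/3)\ge\frac12$ for large $n$. Hence $\mathbb P(X_0>an/3)\ge\frac12\,\nu([0,a/3])^n$ for large $n$, and $\nu([0,a/3])>0$. ∎

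The next lemma says that departures are exchangeable while earlier work is still waiting. For $j<k$, let
$$G_{j,k}=\{X_j>S[j,k)\}.$$

**Lemma 6.** *We have*
$$G_{j,k}=\{X_j>D[j,k)\}=\{X_k>A[j,k)\},$$
*and on this event $D_i=S_i$ for $j\le i<k$. If $\tau$ permutes the coordinates $j,\dots,k-1$ and fixes all others, then for every measurable $f\ge0$,*
$$\mathbb E[f(\tau D,X_k);G_{j,k}]=\mathbb E[f(D,X_k);G_{j,k}].$$

*Proof.* Suppose $X_j>D[j,k)$. For $j\le i<k$ we have $X_{i+1}\ge X_j-D[j,i+1)>0$, so $D_i=S_i$. Together with $D\le S$, this gives the first description. The second follows from $X_k=X_j+A[j,k)-D[j,k)$.

Replacing $S$ by $\tau S$ preserves the law of $(A,S)$, the evolution up to time $j$, and the event $G_{j,k}$. On that event it permutes $D_j,\dots,D_{k-1}$ by $\tau$ and leaves $X_k$ unchanged. It therefore leaves all later departures unchanged. ∎

## 3. Proof that (a) implies (b), (c) and (d)

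This is Martin's result. We include a short proof covering all cases at once.

Take $\nu$ in the standard form of the definition. In the lattice case let $\Lambda=\mathbb Z_+$ and $\kappa=(e^\theta-1)/\beta$. In the continuous case let $\Lambda=[0,\infty)$ and $\kappa=\theta/\beta$. Put $\rho=1/(1+\kappa(1-q))$.

Let $S\sim\nu$, and let $Y$ be an independent $\Lambda$-valued variable with law $\eta$, where $\mathbb P(Y>s)=\rho e^{-\theta s}$ for $s\in\Lambda$. Then
$$\mathbb P(S\ge s)\,\eta(ds)=\kappa\,\mathbb P(Y>s)\,\nu(ds).$$
At $s=0$ this reads $1-\rho=\kappa\rho(1-q)$. On $\Lambda\setminus\{0\}$ it follows from $\nu(ds)=\beta\,\mathbb P(S\ge s)\,ds$ and $\eta(ds)=\kappa\beta\,\mathbb P(Y>s)\,ds$, where $ds$ is counting or Lebesgue measure.

For $D=Y\wedge S$, $X=(Y-S)^+$ and $x\in\Lambda$, we obtain
$$\mathbb P(D\in ds,X>x)=\rho e^{-\theta x}e^{-\theta s}\nu(ds),\qquad \mathbb P(D\in ds,X=0)=\kappa\rho e^{-\theta s}\nu(ds).$$
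Thus $D\sim\mu$, the variables $D$ and $X$ are independent, and $\mathbb P(X>x)=e^{-\theta x}/(1+\kappa)$.

Since $X+D=Y$, the law of $X$ is invariant for the recursion $X_{n+1}=(X_n+A_n-S_n)^+$. Under (S) this chain converges in law to $X_0$ from any starting point. So $X_0\overset d=X$ and $Y_0\overset d=Y$, which are Martin's stationary laws. Moreover $(X_0,Y_0)\overset d=(X_1,Y_0)$.

The alternating sequence $\dots,X_0,Y_0,X_1,Y_1,\dots$ and its reversal are therefore Markov chains with the same laws for consecutive pairs. This proves (c).

As in Reich's argument [R], (c) gives
$$(X_1;D_0,D_{-1},\dots)\overset d=(X_0;A_0,A_1,\dots).$$
Since $A$ is i.i.d., (b) and (d) follow. ∎

## 4. Proof that (b) implies (a)

Write $Y=Y_0$, $S=S_0$, $D=D_0$ and $X=X_1$. Let $\mu$ and $\eta$ be the laws of $A_0$ and $Y$, and put
$$a=\inf\operatorname{supp}\mu,\qquad M=\sup\operatorname{supp}\nu\le\infty,\qquad \pi=\mathbb P(X>0),\qquad \kappa=\frac{1-\pi}{\pi}.$$
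By (S), $a<M$. By (N) and independence of the increments $A_n-S_n$, we have $\mathbb P(Y>s)>0$ for every $s$. Since $\mathbb P(X_0=0)>0$ and $X_0$ is independent of $A_0$, we have $\inf\operatorname{supp}\eta=a$.

### Step 1: deconvolution

For $t<M$ and a Borel set $E$,
$$\mathbb P(D_1>t,\,D\in E)=\mathbb P(S_1>t)\,\mathbb P(X+A_1>t,\,D\in E),$$
and $\mathbb P(S_1>t)>0$. Define a signed measure of total mass zero by
$$\sigma_E(dx)=\mathbb P(X\in dx,D\in E)-\mathbb P(X\in dx)\,\mathbb P(D\in E).$$
By (b), $(\sigma_E*\mu)((t,\infty))=0$ for all $t<M$. So $\sigma_E*\mu$ vanishes on $[0,M)$. By Titchmarsh's theorem, $\sigma_E$ vanishes on $[0,M-a)$.

Hence $\{X>x\}$ is independent of $D$ for $0\le x<M-a$. On this event $D=S$, so
$$\mathbb P(Y>s+x)\,\nu(ds)=\mathbb P(X>x)\,\mathbb P(D\in ds),\qquad 0\le x<M-a.\tag{2}$$
On $\{X=0\}$ we have $D=Y$. Using (2) with $x=0$ for the second equality, we get
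$$\mathbb P(S\ge s)\,\eta(ds)=(1-\pi)\,\mathbb P(D\in ds)=\kappa\,\mathbb P(Y>s)\,\nu(ds).\tag{3}$$

### Step 2: lack of memory

Comparing the infima of the supports in (3) gives $a=m$. Subtract this constant, so that $a=m=0$ and $M>0$.

Apply (2) for rational $x$ and use right continuity. For $\nu$-almost every $s$,
$$\mathbb P(Y>s+x)=\mathbb P(Y>s)\,\mathbb P(X>x)/\pi\qquad\text{for all }x\in[0,M).$$
Call such $s\geq 0$ *good*. Put $H(x)=\mathbb P(Y>x)/\mathbb P(Y>0)$. Since $0$ is in the closure of the good set, right continuity gives $\mathbb P(X>x)/\pi=H(x)$ on $[0,M)$. Therefore
$$H(s+x)=H(s)H(x)\qquad\text{for good }s\text{ and all }x\in[0,M).\tag{4}$$

### Step 3: the case $M=\infty$

By (3), $\eta$ and $\nu$ have the same null sets. Let $h$ be the Stieltjes measure of $-\log H$ on $(0,\infty)$. It is nonzero and finite on bounded sets. By (4), $h(s+\cdot)=h$ on $(0,\infty)$ for every good $s$.

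Fix one good $s_0>0$ and extend $h$ to an $s_0$-periodic measure on $\mathbb R$. Every good $s$ is a period of the extension, because any bounded set can be moved into $(0,\infty)$ by a multiple of $s_0$. The periods form a closed subgroup of $\mathbb R$, which leaves two cases.

* **The group is $\mathbb R$.** Then $H(x)=e^{-\theta x}$ for some $\theta>0$. By (3), $\nu(ds)=(\theta/\kappa)\,\mathbb P(S\ge s)\,ds$ on $(0,\infty)$. So $\nu$ is Bernoulli–exponential.
* **The group is $\delta\mathbb Z$ with $\delta>0$.** Rescale so that $\delta=1$. Then $\nu$, and hence $\eta$, is carried by $\mathbb Z_+$. Periodicity gives $H(k)=e^{-\theta k}$ for some $\theta>0$. By (3), $\mathbb P(S=k\mid S\ge k)=(e^\theta-1)/\kappa$ for all $k\ge1$. Also $\nu\{0\}>0$, since $m=0$. So $\nu$ is Bernoulli–geometric.

In both cases, (3) shows that the law of $D$ is proportional to $e^{-\theta s}\nu(ds)$.

Finally, $X_1+D_0=X_0+A_0$. Each side is a sum of independent variables, the left side by Step 1. Since $X_1\overset d=X_0$, Laplace transforms give $A_0\overset d=D_0$. So $(\mu,\nu)$ is a Martin pair.

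### Step 4: the case $M<\infty$

First, $\nu\{M\}>0$. Otherwise (3) would give, for $0\le t<M$,
$$\mathbb P(S\ge t)=\nu([t,M))\le\frac{\mathbb P(S\ge t)\,\eta([t,M))}{\kappa\,\mathbb P(Y>M)} .$$
This is impossible, because $\eta([t,M))\to0$ as $t\uparrow M$.

Evaluating (3) on a single point $u\in(0,M]$ gives
$$\frac{H(u-)}{H(u)}=1+\kappa\,\mathbb P(S=u\mid S\ge u).\tag{5}$$
Suppose $\nu((0,M))>0$, and choose a good $s\in(0,M)$. Apply (4) at $x=M-s$ and as $x\uparrow M-s$. This shows that the left side of (5) has the same value at $u=M-s$ as at $u=M$. Hence $\mathbb P(S=M-s\mid S\ge M-s)=1$, contradicting $\nu\{M\}>0$.

So, after rescaling, $S\sim\mathrm{Ber}(q)$ with $0<q<1$. By (3), $\eta((0,1))=0$ and
$$0<(1-\pi)\,\mathbb P(D=0)=\eta\{0\}=(1-\pi)\,\mu\{0\}.\tag{6}$$

Next, $Y$ is integer valued. Indeed, suppose $Y_0\in(k,k+1)$ with positive probability. The independent event $S_0=\dots=S_{k-1}=1$, $A_1=\dots=A_k=0$ has positive probability and then forces $Y_k\in(0,1)$, which is impossible. Since $\mathbb P(X_0=0)>0$, the variable $A_0$ is integer valued too.

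Now $D\in\{0,1\}$, so (6) gives $\mathbb ED=\mathbb P(A_0\ge1)$. The variables $(X_1\wedge k)-(X_0\wedge k)$ have mean zero, are at least $-1$, and converge to $A_0-D$ as $k\to\infty$. Fatou's lemma gives
$$\mathbb EA_0\le\mathbb ED=\mathbb P(A_0\ge1).$$
Hence $A_0\sim\mathrm{Ber}(p)$, where $p=q\,\mathbb P(Y\ge1)\in(0,q)$. This is a Martin pair with $\beta=1$. ∎

**Remark.** For the map $R^{\mathrm{zero}}_{(1,0)}$, the stationarity problem of [CS] asks for independent $X_0\ge0$ and real $A_0,S_0$ with $(X_1,D_0)\overset d=(X_0,A_0)$. The proof above identifies all solutions with $\mathbb P(A_0>S_0)>0$ as Martin pairs, up to translation.

To see this, note that (2) then holds for all $x\ge0$. If $\nu$ were unbounded below, letting $s\to-\infty$ would give $\mathbb P(X>x)=\pi>0$ for all $x$. So $S_0$ is bounded below, and by (2) so is $D_0\overset d=A_0$. The existence of an invariant law for $X$ implies (S), and independence of $X_1$ and $D_0$ implies (b).

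## 5. Reversibility and quasi-reversibility

Under either (c) or (d) we have $D_0\overset d=A_0$, so we may take $m=0$ by Lemma 4. We show that $A$ is exchangeable, and hence i.i.d. Under either hypothesis $D$ is then i.i.d. as well. So (b) holds, which completes the proof of Theorem 1.

### Assume (c)

Recall that $A_n=Y_n-X_n$ and $D_n=Y_n-X_{n+1}$. Reversibility and stationarity give
$$(X_n,A_n,D_n)_n\overset d=(X_{2-n},D_{1-n},A_{1-n})_n .$$
By Lemma 6, the event
$$G=G_{0,2}=\{X_0>D_0+D_1\}=\{X_2>A_0+A_1\}$$
is mapped to itself by this reversal.

Let $\tau$ exchange coordinates $0$ and $1$. Lemma 6 says that the law of $D$ restricted to $G$ is $\tau$-invariant. Reversing time,
$$\mathbb E[f(\tau A);G]=\mathbb E[f(A);G]\qquad\text{for all }f\ge0.\tag{7}$$

Since $G=\{X_0>S_0+S_1\}$, the function $g(A)=\mathbb P(G\mid A)$ depends only on $(A_n)_{n<0}$. It is therefore $\tau$-invariant. It is also almost surely positive: almost surely $A_{-k}>0$ for some $k\ge1$, and $G$ contains $\{S[-k,2)<A_{-k}\}$.

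Applying (7) to $f/g$ gives $\mathbb Ef(\tau A)=\mathbb Ef(A)$. By stationarity, the law of $A$ is invariant under every adjacent transposition, so $A$ is exchangeable.

### Assume (d)

Fix $L\ge1$, and put $W=X_{-L}+A[-L,0)$ and $V=S[-L,0)$. These variables are independent, and
$$D[-L,0)\le W\wedge V,\qquad X_0\ge W-V .$$
Off $G_{-L,0}$ we have $X_0\le A[-L,0)$. Using $A\overset d=D$,
$$
\begin{aligned}
\mathbb P(X_0>x,\ G_{-L,0}^c)&\le\mathbb P(A[-L,0)>x)=\mathbb P(D[-L,0)>x)\\
&\le\mathbb P(W>x)\,\mathbb P(V>x)\le\frac{\mathbb P(X_0>x-1)}{\mathbb P(V<1)}\,\mathbb P(V>x).
\end{aligned}
$$
Here $\mathbb P(V<1)>0$ because $m=0$.

By Lemma 5, there are arbitrarily large integers $x$ with $\mathbb P(X_0>x-1)\le e^{c+1}\,\mathbb P(X_0>x)$. Along these integers, $\mathbb P(G_{-L,0}\mid X_0>x)\to1$.

By Lemma 6, the vector $(D_{-L},\dots,D_{-1})$ is exchangeable given $G_{-L,0}\cap\{X_0>x\}$. By (d), its law given $\{X_0>x\}$ is its unconditional law. That law is thus a total variation limit of exchangeable laws, and so is exchangeable. Since $L$ was arbitrary, $D$ is exchangeable, and so is $A$. ∎

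## 6. Proof of Theorem 2

Assume $D\overset d=A$ and $\mathbb ES_0<\infty$, and take $m=0$.

The plan is to find an event in the future departures that forces a long queue in the past. Lemma 6 then makes the past departures exchangeable. That a large output can come from a previously accumulated queue is familiar from large deviation theory [GO, GOP]. Here the fixed-point property lets us avoid any large deviation hypothesis.

**Proposition 7.** *There are $K<\infty$ and events $C_x\in\sigma(D_n:n\ge0)$ of positive probability, for $x\ge1$, such that for every $L\ge1$*
$$\lim_{x\to\infty}\mathbb P(G_{-L,0}\mid C_x)=1,\tag{8}$$
$$\mathbb P\big((S_{-L},\dots,S_{-1})\in\cdot\mid C_x\big)\le e^{KL}\,\nu^{\otimes L}(\cdot).\tag{9}$$

*Proof.* Iterating the queue recursion gives
$$D[j,k)=\min\Big\{S[j,k),\ \min_{j<i\le k}\big(X_j+A[j,i)+S[i,k)\big)\Big\}.\tag{10}$$
So $D[j,k)$ is nondecreasing in $X_j$ and in $S_j,\dots,S_{k-1}$, and it is at least $X_j\wedge S[j,k)$. Put
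$$F_x(n)=\mathbb P(D[0,n)\ge x)=\mathbb P(A[0,n)\ge x).$$

*Choice of the event.* Since $m=0$ and (S) holds, $\nu$ is not a point mass. Choose $b>\mathbb ES_0$ with $\mathbb P(S_0\ge b)>0$, and let $n_0=\lceil x/b\rceil$. By Lemma 5 there is $c_1<\infty$ such that
$$F_x(n_0)\ge\mathbb P(X_0\ge x)\,\mathbb P(S_0\ge b)^{n_0}\ge e^{-c_1x}\qquad(x\ge1).$$
Choose $K>0$ so large that $(1/b+c_1/K)\,\mathbb ES_0<1$. Let $\ell=\ell(x)$ maximise $e^{-Kn}F_x(n)$ over $n\ge1$, and set
$$C_x=\{D[0,\ell)\ge x\}.$$
Maximality gives $\mathbb P(C_x)>0$ and
$$F_x(\ell+L)\le e^{KL}\,\mathbb P(C_x)\qquad\text{for all }L\ge1.\tag{11}$$
It also gives $e^{-K\ell}\ge e^{-Kn_0-c_1x}$, so $\ell\le1+(1/b+c_1/K)x$. By the weak law of large numbers,
$$\varepsilon_x:=\mathbb P(S[0,\ell)\ge x)\to0 .$$

*Proof of (8).* On $C_x\setminus G_{-L,0}$ we have $S[0,\ell)\ge x$ and
$$A[-L,\ell)\ge X_0+A[0,\ell)\ge D[0,\ell)\ge x .$$
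By independence of $A$ and $S$, and by (11),
$$\mathbb P(C_x\setminus G_{-L,0})\le F_x(\ell+L)\,\varepsilon_x\le e^{KL}\varepsilon_x\,\mathbb P(C_x).$$

*Proof of (9).* Replace $S_{-L},\dots,S_{-1}$ by $0$, and call the resulting queue lengths and departures $X'$ and $D'$. The event $C'=\{D'[0,\ell)\ge x\}$ is independent of $(S_{-L},\dots,S_{-1})$.

Since $X_0'\ge X_0$, (10) gives $C_x\subseteq C'$. Also by (10),
$$D'[0,\ell)=D'[-L,\ell)\le D[-L,\ell).$$
So $\mathbb P(C')\le F_x(\ell+L)\le e^{KL}\,\mathbb P(C_x)$, and (9) follows. ∎

Now suppose (a) fails. Since $D\overset d=A$, we may prove statements 1–4 for $D$. By Theorem 1, $D$ is not i.i.d. Being ergodic, it is therefore not exchangeable.

### Statement 1

There are an integer $w$, a transposition $\tau$ of $\{1,\dots,w\}$ and a Borel set $E\subset\mathbb R^w$ such that $g=1_E-1_E\circ\tau$ satisfies
$$\lambda:=\mathbb Eg(D_1,\dots,D_w)>0 .$$
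Note that $|g|\le1$ and $g\circ\tau=-g$. Fix an integer $r\ge0$ and define
$$g_i=g(D_{-r-i-w+1},\dots,D_{-r-i}),\qquad B_N=\Big\{\frac1N\sum_{i=1}^Ng_i<\frac\lambda2\Big\}.$$
Then $B_N\in\sigma(D_n:n<-r)$, and $\mathbb P(B_N)\to0$ by the ergodic theorem.

Let $L=r+N+w$. By Lemma 6, $(D_{-L},\dots,D_{-1})$ is exchangeable given $C_x\cap G_{-L,0}$. If $|i-j|\ge w$, a transposition reverses the sign of $g_i$ without changing $g_j$. So $g_ig_j$ has conditional mean zero.

The conditional second moment of $N^{-1}\sum_i g_i$ is therefore at most $2w/N$. Chebyshev's inequality and (8) give
$$\liminf_{x\to\infty}\mathbb P(B_N\mid C_x)\ge1-\frac{8w}{N\lambda^2}.\tag{12}$$
Taking first $N$ and then $x$ large proves statement 1.

### Statement 2

Suppose $D$ is Markov of order $r\ge1$. Let $Z=(D_{-r},\dots,D_{-1})$, and write $\mathbb P(B_N\mid Z)=f_N(Z)$ with $0\le f_N\le1$.

The events $B_N$ and $C_x$ are conditionally independent given $Z$. On $G_{-r,0}$ we have $Z=(S_{-r},\dots,S_{-1})$. So (9) gives
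$$\mathbb P(B_N\mid C_x)=\mathbb E[f_N(Z)\mid C_x]\le\mathbb P(G_{-r,0}^c\mid C_x)+e^{Kr}\int f_N\,d\nu^{\otimes r}.\tag{13}$$

For every Borel set $E$,
$$\mathbb P(Z\in E)\ge\int_E\mathbb P(X_{-r}>s_1+\dots+s_r)\,\nu^{\otimes r}(ds),$$
and the integrand is positive by Lemma 5. Thus $\nu^{\otimes r}$ is absolutely continuous with respect to the law of $Z$. Since $\mathbb Ef_N(Z)=\mathbb P(B_N)\to0$, it follows that $\int f_N\,d\nu^{\otimes r}\to0$.

Letting $x\to\infty$ and then $N\to\infty$ in (13) contradicts (12).

### Statement 3

Suppose such a representation exists. For $C\in\sigma(D_n:n\ge0)$, put $\varphi_C=\mathbb P(C\mid D_n,\,n<0)$.

To a rectangle $C=\{D_0\in E_0,\dots,D_k\in E_k\}$ attach the vector $T(E_0)\cdots T(E_k)v$. If a linear combination of these vectors vanishes, the same combination of the $\varphi_C$ integrates to zero over every rectangle in the past. It therefore vanishes almost surely. So these $\varphi_C$ span a subspace $\mathcal V\subset L^1$ of dimension at most $d$.

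Since $\mathcal V$ is closed, the $\pi$–$\lambda$ theorem shows that it contains $\varphi_C$ for every $C\in\sigma(D_n:n\ge0)$. The densities $\varphi_C/\mathbb P(C)$ lie in the unit sphere of $\mathcal V$, which is compact. They are therefore uniformly integrable, contradicting statement 1.

### Statement 4

Suppose the conditional probabilities have a continuous, strictly positive version $\gamma_a((\omega_n)_{n\ne0})$.

By (8), choose $x_L$ with $\mathbb P(G_{-2L,0}\mid C_{x_L})\to1$. Let $Q_L$ be the law of $(D_{n-L})_{n\in\mathbb Z}$ given $C_{x_L}$. The configuration space is compact, so $(Q_L)$ has a weak limit point $Q$. By Lemma 6, $Q$ is exchangeable.

The event $C_{x_L}$ does not involve $D_{-L}$. Hence, for every continuous function $f$ of $(\omega_n)_{n\ne0}$,
$$\int1_{\{\omega_0=a\}}\,f\,dQ_L=\int\gamma_a\,f\,dQ_L .$$
By continuity this identity passes to $Q$. So $Q(\omega_0=a\mid\omega_n,\,n\ne0)=\gamma_a$.

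By de Finetti's theorem, $Q$ is a mixture of product laws $p^{\otimes\mathbb Z}$. The coordinates other than $0$ determine $p$, so the same conditional probability equals $p(a)$. Consequently there is a probability vector $p$ such that, for every $a$, we have $\gamma_a=p(a)$ almost everywhere under $p^{\otimes\mathbb Z}$.

Positivity of $\gamma_a$ gives $p(a)>0$ for all $a$, so $p^{\otimes\mathbb Z}$ has full support. Continuity then gives $\gamma_a\equiv p(a)$. Thus $D_0$ is independent of all other coordinates, and $D$ is i.i.d. This contradiction completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

**Sufficiency.** In the first case $I=S$. The second case is the theorem of Burke and of Hsu and Burke [Bu, HB, DMO], since a common increasing affine map applied to $A$ and $S$ acts in the same way on $I$.

**Necessity.** Suppose $I$ is i.i.d. From $Y_{n+1}=A_{n+1}+(Y_n-S_n)^+$ we get
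$$I[0,n)=S[0,n)+Y_n-Y_0.\tag{14}$$
The difference $Y_1-Y_0=I_0-S_0$ is integrable, and $Y_1\overset d=Y_0$. Truncation and dominated convergence show that its mean is zero, so $\mathbb EI_0=\mathbb ES_0$. Note also that $(I_{-1},Y_0)$ is independent of $(S_i,A_{i+1})_{i\ge0}$.

*Step 1: $Y_0$ has an exponential moment.* Fix $b$ with $\mathbb EA_0<b<\mathbb ES_0$. If $Y_0\ge S[0,n)$, then $I_i=A_{i+1}$ for $0\le i<n$. Hence
$$\mathbb P(Y_0\ge2n\,\mathbb ES_0)\;\mathbb P(S[0,n)\le2n\,\mathbb ES_0)\;\mathbb P(A[1,n+1)\le bn)\le\mathbb P(I[0,n)\le bn).$$
The second and third factors tend to $1$. The right side decays exponentially, by Chernoff's bound for nonnegative i.i.d. variables. So $\mathbb Ee^{\theta Y_0}<\infty$ for small $\theta>0$.

*Step 2: $Y_0$ and $I_{-1}$ are independent.* Take $\theta>0$ small enough that, in addition, the probability law $\nu_\theta(ds)\propto e^{-\theta s}\nu(ds)$ has mean greater than $\mathbb EA_0$. Put $\phi=\mathbb Ee^{-\theta S_0}$ and $\psi=\mathbb Ee^{-\theta I_0}$.

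Let $u_n(y)$ be the expectation of $e^{-\theta Y_n}$ for the queue started from $Y_0=y$ with interarrival law $\nu_\theta$. That queue is stable, so $u_n(y)\to u>0$, where $u$ does not depend on $y$. Also $0\le u_n\le1$.

For bounded measurable $g$, independence of the $I_n$, identity (14) and dominated convergence give
$$\Big(\frac\psi\phi\Big)^n\mathbb Eg(I_{-1})=\mathbb E\big[g(I_{-1})\,e^{\theta Y_0}u_n(Y_0)\big]\longrightarrow u\,\mathbb E\big[g(I_{-1})\,e^{\theta Y_0}\big].$$
Taking $g=1$ shows that $\psi=\phi$ and $u\,\mathbb Ee^{\theta Y_0}=1$. Therefore
$$\mathbb E\big[g(I_{-1})\,e^{\theta Y_0}\big]=\mathbb Eg(I_{-1})\;\mathbb Ee^{\theta Y_0}.$$
These identities hold for all $\theta$ in an interval. By uniqueness of Laplace transforms, $I_0\overset d=S_0$, and $Y_0$ is independent of $I_{-1}$.

*Step 3: identification.* We have
$$I_{-1}\wedge Y_0=A_0,\qquad Y_0-I_{-1}=Y_{-1}-S_{-1},$$
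and these two variables are independent.

Suppose $A_0$ equals a constant $a$. Then one of the independent variables $I_{-1},Y_0$ equals $a$ almost surely. Since $\mathbb EI_{-1}>a$, it is $Y_0$. Hence $X\equiv0$ and $S_0\ge a$ almost surely.

Suppose instead that $A_0$ is not constant. Each of $I_{-1}$ and $Y_0$ is $A_0$ plus an independent variable, so neither is constant. By Crawford's theorem they are both exponential or both geometric, up to a common increasing affine map. The same then holds for $A_0=I_{-1}\wedge Y_0$ and $S_0\overset d=I_{-1}$. ∎
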